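\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\title[Cylindrical contact homology of sutured solid tori]{A short computation of the cylindrical contact homology of universally tight sutured solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Golovko's formula for the sutured cylindrical
contact homology of a universally tight solid torus with $2n$ parallel
sutures of slope $-k/l$. The solid torus and its contact forms are
explicit, and no holomorphic curve is counted. Instead, in each homology
class we compare two contact forms whose chain complexes have only one
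degree in common, and read off the homology from the Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Cylindrical contact homology, which belongs to the symplectic field theory
of Eliashberg, Givental and Hofer~\cite{EGH}, is computed from a complex
generated by closed Reeb orbits. Its differential counts holomorphic
cylinders, and this count is usually the hard part of a calculation. Colin,
Ghiggini, Honda and Hutchings~\cite{CGHH} extended the theory to manifolds
that are sutured in the sense of Gabai~\cite{Gabai}.

Among the first sutured examples to be worked out were solid tori.
Golovko treated longitudinal sutures in~\cite{GolovkoLong} and sutures of
slope $-k/l$ in~\cite{Golovko}. Vaugon~\cite{Vaugon} later handled further
contact structures with longitudinal sutures by means of bypasses.

This paper gives a new proof of the main theorem of~\cite{Golovko}. On
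$\partial(S^1\times D^2)$, a curve that goes $a$ times around the meridian
and $b$ times around the longitude $S^1\times\{pt\}$ has slope $b/a$. The
integer $h$ denotes a class in $H_1(S^1\times D^2;\mathbb Z)=\mathbb Z$.

\begin{theorem}[{\cite[Theorem 1.1]{Golovko}}]\label{main}
Let $n\geq1$, let $k>l>0$ be coprime, and let
$\Gamma\subset\partial(S^1\times D^2)$ consist of $2n$ parallel sutures of
slope $-k/l$. Then $(S^1\times D^2,\Gamma)$ carries an adapted contact form
$\alpha$ such that $\xi=\ker\alpha$ is universally tight and
$HC^{cyl}(S^1\times D^2,\Gamma,\alpha)$ is defined. This homology does not
depend on the contact form for $\xi$ or on the almost complex structure,
and
\begin{align*}
HC^{cyl,h}(S^1\times D^2,\Gamma,\xi)\simeq
\begin{cases}
\mathbb Q & \text{if } h>0 \text{ and } k\nmid h,\\
\mathbb Q^{n-1} & \text{if } h>0 \text{ and } k\mid h,\\
0 & \text{if } h\leq 0.
\end{cases}
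\end{align*}
\end{theorem}

The proof in~\cite{Golovko} uses one elliptic orbit of class $1$ and $n$
hyperbolic orbits of class $k$. Its main step is to show that the
differential is nonzero when $k\mid h$. For this, holomorphic cylinders are
transferred from a solid torus with $2nk$ longitudinal sutures, using a
symmetric almost complex structure and automatic transversality. Their
existence there follows from invariance and the computation
in~\cite{GolovkoLong}.

We use the same pattern of orbits, but let the flow near the elliptic orbit
turn slowly \emph{in either direction} relative to the hyperbolic ones. For
$k\mid h$, the $n$ hyperbolic generators have the same degree $q$ for both
choices, while the elliptic generator has degree $q+1$ for one choice and
$q-1$ for the other. So the homology lives in degree $q$, and its dimension
is $n-1$.

The construction is shorter as well. We cut the solid torus out of an
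explicit model, so the sutured gluing procedure is not needed. Its
universal cover embeds in the standard $\mathbb R^3$ by a formula, so no
classification of tight contact structures is needed. The only input from
holomorphic curve theory is the general statement that the homology is
defined and invariant, Theorem~\ref{foundations} below, on
which~\cite{Golovko} also rests.

Several ideas are borrowed. Smoothing the Hamiltonian $r^2\cos m\theta$ is
due to Cotton-Clay~\cite{CottonClay}. Its use on sutured solid tori, the
symmetric pattern of critical points, and the use of invariance to
constrain a differential come from~\cite{GolovkoLong,Golovko}. The same
pattern of orbits occurs in Zung's blow-up of a singular orbit of a
pseudo-Anosov flow; see~\cite[Section 2.2]{BTZ}. Our domain is an isolating
block in the sense of Conley~\cite{Conley}. Bounding the degrees of a
homology group by means of a well-chosen perturbation is a familiar device
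in local Morse and Floer theory; for background see~\cite{GG}.

\section{Background}

\subsection{Review of sutured contact manifolds}

We need the following definition from~\cite{CGHH} in dimension three only.

\begin{definition}\label{sutured}
Let $M$ be a compact oriented $3$-manifold with corners. A \emph{sutured
structure} consists of an oriented multicurve $\Gamma\subset\partial M$ and
a neighborhood $U(\Gamma)=[-1,0]\times[-1,1]\times\Gamma$ of
$\Gamma=\{(0,0)\}\times\Gamma$, with first coordinates $(\tau,\rho)$, as
follows. The boundary of $M$ is the union of the annuli $\{\tau=0\}$ and
two disjoint surfaces $R_\pm$, which meet $U(\Gamma)$ in $\{\rho=\pm1\}$.
The corners are the curves $\{\tau=0,\ \rho=\pm1\}$. The surface $R_+$ has
the boundary orientation, $R_-$ has the opposite one, and $\Gamma$ is
oriented as $\partial R_+$.

A positive contact form $\alpha$ is \emph{adapted} if
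\begin{itemize}
\item[(1)] $d\alpha$ is a positive area form on $R_+$ and on $R_-$;
\item[(2)] $\alpha=b\,d\rho+e^\tau\beta_0$ on $U(\Gamma)$, where $b>0$ is a
constant and $\beta_0$ is a nowhere zero $1$-form on $\Gamma$.
\end{itemize}
In this case $(M,\Gamma,U(\Gamma),\ker\alpha)$ is a \emph{sutured contact
manifold}.
\end{definition}

Conditions (1) and (2) make $(R_\pm,\alpha|_{R_\pm})$ Liouville domains
whose Liouville vector field is $\partial_\tau$ near the boundary.

\subsection{Review of cylindrical contact homology}

Let $M$ be a sutured contact solid torus, so that free homotopy classes of
loops are integers $h$. Fix a trivialization of $\xi$ over all of $M$. A
nondegenerate closed Reeb orbit $\gamma$ then has a Conley--Zehnder index
$\mu(\gamma)$ and a degree $|\gamma|=\mu(\gamma)-1$. These depend only on
the homotopy class of the trivialization. We use two standard formulas;
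see~\cite{Hutchings}.
\begin{itemize}
\item If the linearized flow along $\gamma$ is a path of rotations of total
angle $2\pi\vartheta$ with $\vartheta\notin\mathbb Z$, then
$\mu(\gamma)=2\lfloor\vartheta\rfloor+1$.
\item If the linearized return map has positive eigenvalues different from
$1$, and its eigenlines turn through the angle $2\pi j$ along $\gamma$,
then $\mu(\gamma)=2j$.
\end{itemize}
An orbit is \emph{good} if its index has the same parity as the index of
the underlying simple orbit.

For a nondegenerate adapted form $\alpha$, let $C^h_j(\alpha)$ be the
$\mathbb Q$-vector space spanned by the good orbits of class $h$ and degree
$j$. The differential $\partial\colon C^h_j\to C^h_{j-1}$ counts
$J$-holomorphic cylinders in the symplectization of the completion of $M$,
where $J$ is tailored in the sense of~\cite{CGHH}. We will not need the
details of this count. Call $\alpha$ \emph{admissible} if it is adapted and
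nondegenerate and $C^0_j(\alpha)=0$ for $j=-1,0,1$.

\begin{theorem}[\cite{EGH,Bourgeois,CGHH}]\label{foundations}
If $\alpha$ is admissible, then $\partial^2=0$. For each $h$, the homology
of $(C^h_*(\alpha),\partial)$ is independent, as a graded vector space, of
the admissible form $\alpha$ for $\xi$, of $J$, and of the perturbations of
the moduli spaces. It is denoted by $HC^{cyl,h}_*(M,\Gamma,\xi)$.
\end{theorem}

\begin{remark}
We quote Theorem~\ref{foundations} in the form in which it is used
in~\cite[Section 2.2]{Golovko}, and do not reprove it. The passage from
closed to sutured manifolds in~\cite{CGHH} assumes the analytic foundations
of the closed case. For those foundations see~\cite{BaoHonda,HN,Pardon}.
The forms that we compare have no contractible orbits at all, and they
agree near $\partial M$.
\end{remark}

\section{Construction}

Put $m=nk$. On $\mathbb C$ write $z=re^{i\theta}$ and
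\begin{align*}
s=r^2,\qquad \lambda=\tfrac12 s\,d\theta,\qquad \omega=d\lambda,\qquad
u=s\cos m\theta,\qquad v=s\sin m\theta.
\end{align*}

\subsection{Hamiltonians}

Fix a smooth function $\phi$ on $[0,\infty)$ such that
\begin{itemize}
\item $\phi=0$ near $0$, and $\phi(s)=s$ for $s\geq\frac14$;
\item $0\leq\phi(s)\leq s$ and $0\leq\phi'(s)\leq2$ for all $s$;
\item $\phi'$ takes each value in $(0,1)$ at exactly one point, and
$\phi''>0$ there.
\end{itemize}
To obtain one, let $\phi'$ vanish near $0$, rise quickly through $(0,1)$,
and then stay in $[1,2]$, settling at $1$ before $s=\frac14$ in such a way
that $\int_0^{1/4}\phi'=\frac14$.

For $-1<c<1$ define
\begin{align*}
H_c=c\,(s-\phi(s))+\phi(s)\cos m\theta .
\end{align*}
This function equals $cs$ near the origin and equals $u$ for
$s\geq\frac14$. It is smooth, invariant under rotation by $2\pi/m$, and
satisfies $|H_c|\leq s$. Its Hamiltonian vector field $X_c$, defined by
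$i_{X_c}\omega=-dH_c$, is given by
\begin{align}\label{field}
\dot s=2m\phi\sin m\theta,\qquad
\dot\theta=2\,\partial_sH_c=2c(1-\phi')+2\phi'\cos m\theta .
\end{align}
In particular,
\begin{align}\label{outside}
\dot u=0\quad\text{and}\quad\dot v=2ms>0\qquad\text{for } s\geq\tfrac14 .
\end{align}

\begin{lemma}\label{hamiltonian}
Let $0<|c|<1$. The critical points of $H_c$ are the origin and $m$
nondegenerate saddles, equally spaced on a circle about the origin. Every
nonconstant periodic trajectory of $X_c$ has period at least
\begin{align*}
T_c=\int_0^{2\pi}\frac{d\theta}{2|c|+4|\cos m\theta|}.
\end{align*}
Moreover, $T_c\leq\pi/|c|$, and $T_c\to\infty$ as $c\to0$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the sign of $c$, and let $z\neq0$ be a critical point.
Where $\phi=0$ we have $\phi'=0$ and $\partial_sH_c=c\neq0$. So $\phi>0$ at
$z$, and $\partial_\theta H_c=0$ gives $\cos m\theta=\pm\epsilon$. Now
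\begin{align*}
\epsilon\,\partial_sH_c=
\begin{cases}
|c|+(1-|c|)\phi' & \text{if }\cos m\theta=\epsilon,\\
|c|-(1+|c|)\phi' & \text{if }\cos m\theta=-\epsilon.
\end{cases}
\end{align*}
The first expression is positive, and the second vanishes for exactly one
$s$. At the resulting $m$ points the Hessian in the coordinates
$(s,\theta)$ is diagonal, with entries $-\epsilon(1+|c|)\phi''$ and
$\epsilon m^2\phi$. These have opposite signs, so the points are
nondegenerate saddles.

A nonconstant periodic trajectory is an embedded circle on which $H_c$ is
constant. It therefore encloses a local extremum of $H_c$, which can only
be the origin. So $\theta$ changes by $\pm2\pi$ along it. Since
$|\dot\theta|\leq2|c|+4|\cos m\theta|$ by~\eqref{field}, this takes time at
least $T_c$. The bound $T_c\leq\pi/|c|$ is immediate, and $T_c\to\infty$
because $1/|\cos m\theta|$ is not integrable.
\end{proof}

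\subsection{Sutured contact solid torus}

Choose a smooth function $f\colon[-10,10]\to(1,\infty)$ with $f(u)=|u|$ for
$|u|\geq2$, and set
\begin{align*}
D=\{z\in\mathbb C:\ |u|\leq10,\ |v|\leq f(u)\}.
\end{align*}
The map $z\mapsto u+iv$ is an $m$-fold cover branched only at the origin.
Hence $D$ is a disk with corners. It is invariant under rotation by
$2\pi/m$ and contains $\{s\leq1\}$ in its interior. Let $g=e^{-2\pi il/k}$
and define
\begin{align*}
M=(\mathbb R\times D)\big/\,(t+1,z)\sim(t,gz),\qquad
\alpha_c=(1-H_c)\,dt+\lambda .
\end{align*}
Since $g^m=1$, the form $\alpha_c$ and the functions $s,u,v$ descend to
$M$. We orient $M$ by $dt\wedge\omega$. After identifying $D$ equivariantly
with a round disk, the map $(t,z)\mapsto(t,e^{-2\pi ilt/k}z)$ identifies
$M$ with $S^1\times D^2$, up to rounding corners. The class of a loop is
the integral of $dt$ over it.

Let $\Gamma=\{|u|=10,\ v=0\}\subset\partial M$. It meets $\{0\}\times D$ in
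$2m$ points, which $g$ permutes in cycles of length $k$. So $\Gamma$ has
$2n$ components. Each one closes up when $t$ has increased by $k$, and by
then it has gone $-l$ times around the meridian. Its slope is therefore
$-k/l$.

\begin{lemma}\label{adapted}
There is a sutured structure on $M$ with suture $\Gamma$ to which every
$\alpha_c$ is an adapted contact form. The Reeb vector field of $\alpha_c$
is a positive multiple of $V_c=\partial_t+X_c$.
\end{lemma}

\begin{proof}
From $d\alpha_c=dt\wedge dH_c+\omega$ we get $i_{V_c}d\alpha_c=0$ and
$\alpha_c\wedge d\alpha_c=\alpha_c(V_c)\,dt\wedge\omega$, where
\begin{align}\label{contact}
\alpha_c(V_c)=1-H_c+s\,\partial_sH_c=1+(s\phi'-\phi)(\cos m\theta-c).
\end{align}
This is positive, since $|s\phi'-\phi|\leq\frac12$ and
$|\cos m\theta-c|<2$. So $\alpha_c$ is a positive contact form with the
stated Reeb direction.

Put $R_\pm=\{v=\pm f(u)\}$. By~\eqref{outside}, the Reeb vector field $R$
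leaves $M$ transversely along $R_+$ and enters transversely along $R_-$.
As $i_R(\alpha_c\wedge d\alpha_c)=d\alpha_c$, condition (1) of
Definition~\ref{sutured} holds.

On the part of $M$ where $|u|\geq2$, put
\begin{align*}
\sigma=\frac1{2m}\operatorname{arsinh}\frac{v}{|u|},\qquad
y=t-\sigma,\qquad b=\frac{\operatorname{arsinh}1}{2m}.
\end{align*}
Then $(u,\sigma,y)$ are coordinates on each component of this part, with
$y$ running along $\Gamma$. The inequality $|v|\leq f(u)$ becomes
$|\sigma|\leq b$. We have $d\sigma=d\theta/(2\cos m\theta)$, so
$\lambda=u\,d\sigma$ and
\begin{align*}
\alpha_c=(1-u)\,dt+u\,d\sigma=d\sigma+(1-u)\,dy .
\end{align*}
Near a component of $\Gamma$ on which $u=u_0\in\{10,-10\}$, define $\rho$
and $\tau$ by $\sigma=b\rho$ and $1-u=e^\tau(1-u_0)$. For $-1\leq\tau\leq0$
we have $3<|u|\leq10$, so these coordinates define a neighborhood
$U(\Gamma)=[-1,0]\times[-1,1]\times\Gamma$. It meets $R_\pm$ in
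$\{\rho=\pm1\}$, and on it
\begin{align*}
\alpha_c=b\,d\rho+e^\tau\beta_0,\qquad \beta_0=(1-u_0)\,dy .
\end{align*}
This is condition (2). The orientation of $\Gamma$ is given by $\beta_0$,
and it alternates from one component to the next.
\end{proof}

\begin{lemma}\label{tight}
The contact structure $\xi_c=\ker\alpha_c$ is universally tight.
\end{lemma}

\begin{proof}
Let $F=1-H_c+s\geq1$. On the universal cover $\mathbb R\times D$ define
\begin{align*}
\Psi(t,z)=\bigl(t,\ e^{-2it}z/\sqrt{F(z)}\bigr)\in\mathbb R\times\mathbb C .
\end{align*}
Then
\begin{align*}
\Psi^*(dt+\lambda)=dt+\frac{s}{2F}(d\theta-2\,dt)=\frac{\alpha_c}{F},
\end{align*}
so $\Psi$ is a local contactomorphism. It is injective, because on every
ray in $\mathbb C$ we have
$\partial_s(s/F)=(1-H_c+s\,\partial_sH_c)/F^2>0$ by~\eqref{contact}. Thus
the universal cover embeds in the standard contact $\mathbb R^3$, which is
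tight by Bennequin's theorem~\cite{Bennequin}.
\end{proof}

\subsection{Reeb orbits}

We trivialize $\xi_c$ by projecting it along $V_c$ to the tangent planes
$\mathbb C$ of the disks $\{t\}\times D$ and then multiplying by
$e^{-2\pi ilt/k}$. This gives a symplectic trivialization $\Phi_c$ over all
of $M$, which depends continuously on $c$.

Since $dt(V_c)=1$, every closed Reeb orbit has positive class. For
$c\neq0$, the origin gives a simple orbit $\gamma$ of class $1$. The $m=nk$
saddles are permuted by $g$ in cycles of length $k$, and give simple orbits
$\gamma_1,\dots,\gamma_n$ of class $k$.

\begin{lemma}\label{orbits}
Let $h\geq1$, and let $c\neq0$ be so close to $0$ that $T_c>kh$. The closed
Reeb orbits of $\alpha_c$ in class $h$ are $\gamma^h$ and, if $k\mid h$,
the orbits $\gamma_1^{h/k},\dots,\gamma_n^{h/k}$. They are nondegenerate
and good, and with respect to $\Phi_c$
\begin{align}\label{degrees}
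|\gamma^h|=2\Bigl\lfloor \frac{hc}{\pi}-\frac{lh}{k}\Bigr\rfloor,\qquad
|\gamma_i^{h/k}|=-\frac{2lh}{k}-1,\qquad\text{where}\quad
0<\Bigl|\frac{hc}{\pi}\Bigr|<\frac1k .
\end{align}
\end{lemma}

\begin{proof}
An orbit of class $h$ lifts to a curve $(t,z(t))$, where $z$ is a
trajectory of $X_c$ with $g^hz(t+h)=z(t)$. Then $z(t+kh)=z(t)$, so $z$ is
constant by Lemma~\ref{hamiltonian}. It is thus a critical point $p$ with
$g^hp=p$, and this gives the list of orbits.

The linearized flow along such an orbit, read in $\Phi_c$, is
\begin{align*}
t\mapsto e^{-2\pi ilt/k}\exp(tA),\qquad 0\leq t\leq h,\qquad A=DX_c(p).
\end{align*}
At the origin $A$ is multiplication by $2ci$, so this is a path of
rotations of total angle $2\pi(hc/\pi-lh/k)$. The inequality
$kh<T_c\leq\pi/|c|$ gives $0<|hc/\pi|<1/k$, so the angle is not a multiple
of $2\pi$. At a saddle, $A$ has nonzero real eigenvalues and $k\mid h$.
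Then the return map is $\exp(hA)$, and its eigenlines turn through
$-2\pi lh/k$. This proves nondegeneracy and~\eqref{degrees}.

The same formulas hold in all smaller positive classes. In particular
$\mu(\gamma)$ and $\mu(\gamma^h)$ are both odd, and if $k\mid h$ then
$\mu(\gamma_i)$ and $\mu(\gamma_i^{h/k})$ are both even. So the orbits are
good.
\end{proof}

To apply Theorem~\ref{foundations} we need nondegenerate forms for a single
contact structure. We take $\xi=\xi_0$, trivialized by $\Phi_0$.

\begin{lemma}\label{admissible}
The contact structure $\xi$ has an admissible form all of whose closed
orbits have positive class. If $h$ and $c$ are as in Lemma~\ref{orbits},
this form can be chosen so that its orbits of class $h$ are good and
correspond bijectively, with the same degrees, to those of $\alpha_c$.
\end{lemma}

\begin{proof}
Fix $c\in(-1,1)$, and consider forms $G\alpha_c$, where $G$ is
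$C^\infty$-close to $1$ and equal to $1$ on $\{s\geq1\}$. They are adapted.
Their Reeb vector fields are still positive on $dt$, so their closed orbits
have positive class. By~\eqref{outside}, a trajectory through a point of
$\{s\geq1\}$ leaves $M$, in forward time if $v\geq0$ and in backward time
if $v\leq0$. So all closed orbits lie in $\{s<1\}$, where $G$ can be varied
freely, and $G\alpha_c$ is nondegenerate for generic $G$.

Now let $h$ and $c$ be as in Lemma~\ref{orbits}. Orbits of class $j\leq h$
come from fixed points, in the compact disk $\{t=0,\ s\leq1\}$, of the
$j$-th iterate of the return map. For $\alpha_c$ these fixed points are
nondegenerate, by Lemma~\ref{orbits} applied to $j$. So for $G$ close to
$1$ they persist and no others appear. The orbits keep their indices and
multiplicities, and hence remain good.

Finally, the forms $\alpha_c$ agree on $\{s\geq\frac14\}$. Gray's stability
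theorem~\cite[Theorem 2.2.2]{Geiges} gives an isotopy $\psi_c$ of $M$,
fixed on that set, with $\psi_0=\mathrm{id}$ and $(\psi_c)_*\xi=\xi_c$. The
form $\psi_c^*(G\alpha_c)$ is admissible and defines $\xi$. Pulling back by
$\psi_c$ preserves the classes of orbits. It also preserves their degrees,
because $c\mapsto\psi_c^*\Phi_c$ is a path of trivializations of $\xi$
through $\Phi_0$.
\end{proof}

\section{Calculation}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{adapted} and~\ref{tight}, $(M,\Gamma,U(\Gamma),\xi)$ is a
universally tight sutured contact solid torus with $2n$ sutures of slope
$-k/l$. Let $\alpha$ be an admissible form from Lemma~\ref{admissible}. By
Theorem~\ref{foundations}, its cylindrical contact homology is defined and
is independent of the form and of $J$. It vanishes in classes $h\leq0$,
which contain no orbits.

Fix $h\geq1$, and choose $a\in(0,1)$ with $T_a=T_{-a}>kh$. By
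Lemma~\ref{admissible} and Theorem~\ref{foundations}, the graded vector
space $HC^{cyl,h}_*=HC^{cyl,h}_*(M,\Gamma,\xi)$ is the homology of a
complex with the generators and degrees of Lemma~\ref{orbits}, both for
$c=a$ and for $c=-a$.

If $k\nmid h$, there is a single generator, so $HC^{cyl,h}\simeq\mathbb Q$.

If $k\mid h$, put $q=-2lh/k-1$. By~\eqref{degrees}, the two complexes are
\begin{align*}
\begin{array}{c|ccc}
 & \text{degree } q+1 & \text{degree } q & \text{degree } q-1\\ \hline
c=a & \mathbb Q & \mathbb Q^n & 0\\
c=-a & 0 & \mathbb Q^n & \mathbb Q
\end{array}
\end{align*}
and they are zero in all other degrees. The first row shows that
$HC^{cyl,h}_*$ is concentrated in degrees $q$ and $q+1$. The second row
shows that it vanishes in degree $q+1$. So it is concentrated in degree
$q$, and the Euler characteristic of either row gives
$HC^{cyl,h}\simeq\mathbb Q^{n-1}$.
\end{proof}

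\begin{remark}
The proof also gives the degrees with respect to $\Phi_0$. For $h>0$ the
homology lies in degree $2\lfloor-lh/k\rfloor$ if $k\nmid h$, and in degree
$-2lh/k-1$ if $k\mid h$. We used only that $k\geq1$ and that $l$ is an
integer coprime to $k$. Taking $k=1$ and $l=0$ gives $\mathbb Q^{n-1}$ in
every positive class, the groups found in~\cite{GolovkoLong} for
longitudinal sutures.
\end{remark}

\end{document}
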